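\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rbg}{\mathfrak{rbg}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ibl}{\mathrm{I}^{\mathfrak{bl}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
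\DeclareMathOperator{\diag}{diag}

\title{Defining Equations for the Block-Graded Motivic Lie Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe Keilthy's block Lie algebra, in every weight and block degree, by shuffle and `doubling' equations on a family of auxiliary polynomials. This determines all relations among block-graded motivic multiple zeta values modulo products. Eliminating the auxiliary polynomials gives, in each block degree, a finite system of differential-functional equations whose solution space has the correct dimension up to a factor $1+O(1/w)$ in weight $w$. For Keilthy's relations, we show that the corresponding factor grows exponentially with the block degree.
\end{abstract}

\maketitle

\section{Introduction}
Multiple zeta values (MZVs)
$$\zeta(n_1,\ldots,n_m)=\sum_{0<k_1<\cdots<k_m}k_1^{-n_1}\cdots k_m^{-n_m}$$
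satisfy a great many linear relations. For their motivic versions, the relations modulo products are dual to the motivic Lie algebra, which is free on generators $\sigma_3,\sigma_5,\ldots$ by the work of Deligne, Goncharov and Brown \cite{DG,Brown}. It is now known that the associator relations, or equivalently the confluence relations, account for all motivic relations \cite{OAI,Will,Hirose}. Much less is known about relations graded by a filtration, since the leading terms of a spanning set of relations need not span the graded relations.

Building on work of Charlton \cite{Charlton} and Brown, Keilthy \cite{K} studied the block filtration, which is a combinatorial model of the coradical filtration. He encoded the graded relations, modulo products, in a Lie algebra $\rbg$ of `reduced block polynomials'. Its part $\rbg_{d,N}$ of block degree $d$ and weight $N+d$ consists of homogeneous polynomials $r(x_0,\ldots,x_d)$ of even degree $N>0$. He proved that these satisfy the block shuffle relation, a shuffle regularisation relation, a dihedral symmetry, and the differential relation
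\begin{equation}\label{eq:D}
\D r=0,\qquad \D:=\prod_{\pm}\left(\frac{\partial}{\partial x_0}\pm\frac{\partial}{\partial x_1}\pm\cdots\pm\frac{\partial}{\partial x_d}\right).
\end{equation}
These relations are complete for $d=1$, but not beyond.

\begin{example}
The polynomial $(x_0^2-x_1^2)(x_1^2-x_2^2)(x_2^2-x_0^2)$ satisfies all of them, and does not belong to $\rbg_{2,6}$ (see the proof of Corollary \ref{cor:low}).
\end{example}

The problem of completing the list is raised in \cite[\S12]{K}. It was solved for $d=2$ in Keilthy's thesis \cite{Kthesis}; see also \cite{CK}. Hirose and Sato \cite{HSblock} later lifted the block shuffle relation to an exact identity, whose graded part is again Keilthy's relation. We know of no earlier complete, or asymptotically complete, list for any $d\geq3$.

In this paper we treat all block degrees. For $\eps\in\{\pm1\}^d$, the \emph{$\eps$-part} $r_\eps$ of a polynomial $r$ is the sum of its terms in those monomials $x_0^{n_0}\cdots x_d^{n_d}$ for which
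\begin{equation}\label{eq:match}
\eps_i=(-1)^{n_0+\cdots+n_{i-1}}\qquad(1\leq i\leq d).
\end{equation}

\begin{thm}\label{thm:main}
Let $d\geq 1$, and let $N$ run over the positive even integers.
\begin{enumerate}
\item[(a)] A homogeneous polynomial $r(x_0,\ldots,x_d)$ of degree $N$ belongs to $\rbg$ if and only if there are homogeneous polynomials $f_\eps(u_1,\ldots,u_d)$ of degree $N$, satisfying the shuffle equations \eqref{eq:sh} and the doubling equations \eqref{eq:dbl}, such that $r_\eps$ is the $\eps$-part of $f_\eps(x_0-x_1,\ldots,x_{d-1}-x_d)$ for every $\eps\in\{\pm1\}^d$.
\item[(b)] For $d\geq2$, equations \eqref{eq:D} and \eqref{eq:derived} form an explicit finite system of linear differential-functional equations in $r$ alone, independent of $N$. Its space $V_{d,N}$ of solutions of degree $N$ contains $\rbg_{d,N}$, and
$$\frac{\dim V_{d,N}}{\dim\rbg_{d,N}}=1+O_d\left(\frac1N\right).$$
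\item[(c)] For $d\geq3$, the space $K_{d,N}$ cut out by Keilthy's four relations satisfies
$$\liminf_{N\to\infty}\frac{\dim K_{d,N}}{\dim\rbg_{d,N}}\geq\frac{2^{2d-1}}{d+1}-d\,2^d.$$
\end{enumerate}
\end{thm}

The bound in (c) equals $128$ for $d=7$, and grows exponentially from there. Part (a) is exact but uses auxiliary unknowns, while (b) has no auxiliary unknowns but is asymptotic. For $d\geq3$ we do not obtain a system which is both exact and in $r$ alone.

The auxiliary polynomials encode depth-graded alternating MZVs, and both steps of the proof of (a) have antecedents. The matching \eqref{eq:match} of signs with parities occurs in Zhao's two-one formula \cite{Zhao}, and in the integral identity by which Hirose and Sato extend Zagier's 2-3-2 formula to all convergent words \cite{HSbeta}. The totally even part of $r$ was related to the depth filtration in \cite{Kdepth}. The doubling equations are modelled on the confluence relations for the points $0,-1,z,-z^2$. Hirose and Sato \cite{HS2} proved those relations complete for alternating MZVs, by a $2$-adic argument that respects the depth, and Theorem \ref{thm:complete} below is a graded, Lie-algebraic counterpart of their result. We give a direct proof of it, which supplies the closed form that we need for (b).

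\section{Background on the block Lie algebra}
Let $\mathcal L$ be the space of motivic MZVs of positive weight, modulo $\zeta^{\mathfrak m}(2)$ and products. Given a word $w$ in $\{0,1\}$, cut $0w1$ between every two equal adjacent letters. If the pieces have lengths $l_0,\ldots,l_d$, then the motivic iterated integral $\mathrm I^{\mathfrak m}(0;w;1)$ has \emph{block degree} $d$. This defines an increasing filtration $\mathcal B$, and we write $\ibl(l_0,\ldots,l_d)$ for the class of the integral in $\gr^{\mathcal B}_d\mathcal L$. We take the following from \cite[Theorems 4.6 and 5.4, Lemma 7.4, Proposition 8.3]{K}, rescaling the generators and changing the sign of the bracket.

\begin{thm}[Keilthy]\label{thm:K}
The graded dual of $\gr^{\mathcal B}\mathcal L$ is a space $\rbg\subset\bigoplus_{d\geq1}\Q[x_0,\ldots,x_d]$, where $r$ pairs with $\ibl(l_0,\ldots,l_d)$ to give the coefficient of $x_0^{l_0}\cdots x_d^{l_d}$ in $x_0\cdots x_d(x_0-x_d)r$. It is a free Lie algebra on the elements
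$$r_k(x_0,x_1)=\tfrac12\left((2^{2k+1}-1)(x_0+x_1)^{2k}+(x_0-x_1)^{2k}\right),\qquad k\geq1,$$
and the bracket of $r_k$ with an element $q$ of block degree $d-1$ is
\begin{equation}\label{eq:bracket}
\{r_k,q\}=\sum_{i\in\Z/(d+1)}\big(r_k(x_i,x_{i+1})-r_k(x_{i-1},x_i)\big)\,q(x_0,\ldots,\widehat{x_i},\ldots,x_d).
\end{equation}
\end{thm}

Thus $\rbg_{d,N}=0$ unless $N$ is positive and even, \emph{as we assume from now on}. By Witt's formula,
\begin{equation}\label{eq:dim}
\dim\rbg_{d,N}\sim\frac1d\binom{N/2-1}{d-1}\sim\frac{N^{d-1}}{2^{d-1}\,d!}\qquad(N\to\infty).
\end{equation}
This and the other standard facts on free Lie algebras that we use can be found in \cite{Reu}.

All of our Lie brackets are instances of the bracket of tangential derivations; compare \cite{AT}.

\begin{defn}
For a finite set $J$, let $\mathcal F_J=\Q\langle X,g_j\ (j\in J)\rangle$, and let $\ft_J$ be the space of tuples $\ba=(a_j)_{j\in J}$ of elements of $\mathcal F_J$. Let $D_\ba$ be the derivation of $\mathcal F_J$ with $D_\ba X=0$ and $D_\ba g_j=[g_j,a_j]$. Define
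$$\{\ba,\bb\}_j=D_\ba b_j-D_\bb a_j+[a_j,b_j],\qquad \rho_j(\ba)w=a_jw+D_\ba w\quad(w\in\mathcal F_J).$$
We abbreviate $\ad(X)^nw$ to $w^{(n)}$, and apply this notation componentwise to tuples.
\end{defn}

Evaluating on generators gives $[D_\ba,D_\bb]=D_{\{\ba,\bb\}}$, and hence $[\rho_j(\ba),\rho_j(\bb)]=\rho_j(\{\ba,\bb\})$. As $a_j=\rho_j(\ba)1$, it follows that $\ft_J$ is a Lie algebra and that each $\rho_j$ is a representation.

When $J$ has one element, we obtain a bracket on $\Q\langle X,h\rangle$. We identify the word $X^{n_0}hX^{n_1}\cdots hX^{n_d}$ with $x_0^{n_0}\cdots x_d^{n_d}$.

\begin{lem}\label{lem:oneletter}
The space $\rbg$ is the Lie subalgebra of $(\Q\langle X,h\rangle,\{\,,\})$ generated by the $r_k$.
\end{lem}
\begin{proof}
Write $q_i=q(x_0,\ldots,\widehat{x_i},\ldots,x_d)$. The element $D_{r_k}q$ is the sum of the terms $1\leq i\leq d-1$ of \eqref{eq:bracket}. Since $r_k$ is symmetric, the other two terms add up to
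$$r_k(x_0,x_1)q_0-r_k(x_{d-1},x_d)q_d-r_k(x_0,x_d)(q_0-q_d)=[r_k,q]-D_qr_k.$$
So the two meanings of $\{r_k,q\}$ agree, and iterated brackets of this form span both Lie algebras.
\end{proof}

\section{Signed words and their polynomial representation}
Let $\mathcal W=\Q\langle X,h_+,h_-\rangle$, and let $\psi\mapsto\bar\psi$ exchange $h_+$ and $h_-$. A word has \emph{bidegree} $(d,N)$ if it contains $d$ letters $h_\pm$ and $N$ letters $X$. The pairs $(\psi,\bar\psi)$ form a Lie subalgebra of $\ft_{\{+,-\}}$. This gives a bracket on $\mathcal W$:
$$\{\psi,\phi\}=D_\psi\phi-D_\phi\psi+[\psi,\phi],\qquad D_\psi h_+=[h_+,\psi],\quad D_\psi h_-=[h_-,\bar\psi].$$
It preserves the subspace $\fl=\Lie[X,h_+,h_-]$.

\begin{defn}
Let $\fs\subset\fl$ be the Lie algebra generated under $\{\,,\}$ by
$$s_0=h_-,\qquad s_k=4^kh_+^{(2k)}+(1-4^k)h_-^{(2k)}\quad(k\geq1).$$
On words of even degree in $X$, define a linear map $\Pi$ by
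$$\Pi(X^{n_0}h_{\eps_1}X^{n_1}\cdots h_{\eps_d}X^{n_d})=\begin{cases}X^{n_0}hX^{n_1}\cdots hX^{n_d}&\text{if \eqref{eq:match} holds,}\\0&\text{otherwise.}\end{cases}$$
\end{defn}

The algebra $\fs$ is the depth-graded motivic Lie algebra of level two studied by Deligne \cite{Del}, although we shall use only the definition just given.

\begin{prop}\label{prop:Pi}
The map $\Pi$ preserves the bracket $\{\,,\}$, and $\Pi(\fs)=\rbg$.
\end{prop}
\begin{proof}
Define an algebra homomorphism $\mu:\mathcal W\to M_2(\Q\langle X,h\rangle)$ by
$$\mu(X)=\begin{pmatrix}0&X\\X&0\end{pmatrix},\qquad\mu(h_+)=\diag(h,0),\qquad\mu(h_-)=\diag(0,h).$$
If $\psi$ has even degree in $X$, then $\mu(\psi)=\diag(\Pi\psi,\Pi\bar\psi)$. Therefore
$$\mu(D_\psi h_+)=\diag([h,\Pi\psi],0),\qquad\mu(D_\psi h_-)=\diag(0,[h,\Pi\psi]).$$
So $\mu\circ D_\psi=D_{\Pi\psi}\circ\mu$, with the derivation on the right acting entrywise. The top left entry of $\mu\{\psi,\phi\}$ now gives $\Pi\{\psi,\phi\}=\{\Pi\psi,\Pi\phi\}$.

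Write $(x_0\pm x_1)^{2k}=E\pm O$. Then $\Pi h_+^{(2k)}=E$ and $\Pi h_-^{(2k)}=-O$, so $\Pi s_k=4^kE+(4^k-1)O=r_k$ for $k\geq1$. Also $\Pi s_0=0$. Lemma \ref{lem:oneletter} completes the proof.
\end{proof}

By a \emph{family} $f$ we mean a collection of homogeneous polynomials $f_\eps\in\Q[u_1,\ldots,u_d]$ of degree $N$, indexed by $\eps\in\{\pm1\}^d$. We regard a family as an element of $\mathcal W$, by letting the monomial $u_1^{n_1}\cdots u_d^{n_d}$ of $f_\eps$ stand for $h_{\eps_1}^{(n_1)}\cdots h_{\eps_d}^{(n_d)}$. Expanding the commutators gives
\begin{equation}\label{eq:Pi}
(\Pi f)_\eps=\text{the $\eps$-part of }F_\eps,\qquad F_\eps(x):=f_\eps(x_0-x_1,\ldots,x_{d-1}-x_d).
\end{equation}
By Lazard elimination, the elements of $\fl$ of bidegree $(d,N)$, with $d\geq1$, are Lie polynomials in the free generators $h_\pm^{(n)}$. By Ree's criterion they are exactly the families satisfying the \emph{shuffle equations}
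\begin{equation}\label{eq:sh}
\sum_\sigma f_{\eps_{\sigma(1)},\ldots,\eps_{\sigma(d)}}(u_{\sigma(1)},\ldots,u_{\sigma(d)})=0\qquad(\eps\in\{\pm1\}^d,\ 1\leq m<d),
\end{equation}
where $(\sigma(1),\ldots,\sigma(d))$ runs over the shuffles of $(1,\ldots,m)$ with $(m+1,\ldots,d)$.

\section{The doubling relation}
We now take $J=\{0,1,2\}$. These labels should be thought of as the exponents of $z$ in the points $-1,z,-z^2$. Let $\sX=(0,X,2X)\in\ft_J$. For $i\neq j$, let $T_{ij}\in\ft_J$ have $i$th component $g_j$, $j$th component $g_i$, and remaining component zero. Put $T=T_{01}+T_{12}+T_{02}$. Since $D_\sX g_j=-jg_j^{(1)}$, induction on $n$ gives
\begin{equation}\label{eq:adX}
(\ad(\sX)^nT_{ij})_i=(i-j)^ng_j^{(n)},\qquad(\ad(\sX)^nT_{ij})_j=(j-i)^ng_i^{(n)},
\end{equation}
with remaining component zero. Here $\ad(\sX)=\{\sX,\cdot\}$.

\begin{defn}
For $\psi=\psi(X,h_+,h_-)\in\fl$, define elements $\alpha\psi$ and $\beta\psi$ of $\ft_J$ by
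\begin{gather*}
(\alpha\psi)_0=(\alpha\psi)_2=\psi(X,g_0+g_2,g_1),\qquad(\alpha\psi)_1=\psi(X,g_1,g_0+g_2),\\
(\beta\psi)_j=\psi(X,g_j,0).
\end{gather*}
Let $\gamma\psi=\psi(\sX,T_{02},T)$ be the value of the Lie polynomial $\psi$ in the Lie algebra $\ft_J$. The \emph{doubling relation} is
\begin{equation}\label{eq:doubling}
\alpha\psi=\beta\psi+\gamma\psi.
\end{equation}
\end{defn}

The substitution $h_+\mapsto g_0+g_2$, $h_-\mapsto g_1$ intertwines $D_\psi$ with $D_{\alpha\psi}$, and it sends $\psi$ and $\bar\psi$ to the components of $\alpha\psi$. Similarly, $h_+\mapsto g_j$, $h_-\mapsto0$ intertwines $D_\psi$ with $D_{\beta\psi}$. Hence $\alpha$ and $\beta$ are homomorphisms for the bracket $\{\,,\}$ on $\fl$. By contrast, $\gamma$ is a homomorphism for the ordinary bracket $[\,,]$ on $\fl$.

\begin{lem}\label{lem:cable}
Let $\{i,j,l\}=J$. If $a_i=a_j$, and every component of $\ba$ is a polynomial in $X$, $g_i+g_j$ and $g_l$, then $\{T_{ij},\ba\}=0$. In particular, $T_{02}$ commutes with the image of $\alpha$.
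\end{lem}
\begin{proof}
The derivation $D_{T_{ij}}$ kills $X$, $g_i+g_j$ and $g_l$, so it kills every component of $\ba$. The $l$th component of the bracket is therefore zero. The $i$th is $-[g_j,a_j]+[g_j,a_i]=0$, and likewise for the $j$th.
\end{proof}

\begin{thm}\label{thm:doubling}
Every $\psi\in\fs_{d,N}$ satisfies the doubling relation.
\end{thm}
\begin{proof}
Consider the $\psi\in\fl$ with the two properties
\begin{enumerate}
\item[(i)] $\beta\psi+\gamma\psi-\alpha\psi\in\Q T_{02}$;
\item[(ii)] $\{\beta\psi,\gamma w\}=\gamma(D_\psi w)$ for all $w\in\fl$.
\end{enumerate}
They form a Lie algebra under $\{\,,\}$. Indeed, if $\psi$ and $\phi$ have both properties, then $\{\psi,\phi\}$ satisfies (ii) by the Jacobi identity. It satisfies (i) because, by Lemma \ref{lem:cable},
$$\alpha\{\psi,\phi\}=\{\beta\psi+\gamma\psi,\beta\phi+\gamma\phi\}=\beta\{\psi,\phi\}+\gamma\big(D_\psi\phi-D_\phi\psi+[\psi,\phi]\big).$$
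In positive degree in $X$, property (i) is \eqref{eq:doubling}. So it suffices to verify (i) and (ii) for each $s_k$.

For $k=0$ we have $\beta s_0=0$, $\gamma s_0=T$ and $\alpha s_0=T-T_{02}$. For $k\geq1$, formula \eqref{eq:adX} gives
$$\gamma s_k=\big((1-4^k)(T_{01}+T_{12})+4^kT_{02}\big)^{(2k)},\qquad\beta s_k=4^k(g_0,g_1,g_2)^{(2k)},$$
and the sum of these is $\alpha s_k$. This proves (i).

Both sides of (ii) obey the Leibniz rule in $w$, so we need only take $w=X,h_+,h_-$. The three conditions are
$$\{\beta s_k,\sX\}=0,\qquad\{T_{02},\beta s_k+\gamma s_k\}=0,\qquad\{T,\beta s_k+\gamma\bar s_k\}=0.$$
The first holds because $D_\sX$ acts on $\Q\langle X,g_j\rangle$ as $[\,\cdot\,,jX]$. The second follows from (i) and Lemma \ref{lem:cable}. For $k=0$, the third is $\{T,T_{02}\}=0$, which is equivalent to the second. For $k\geq1$, formula \eqref{eq:adX} gives $\gamma\bar s_k=4^kT^{(2k)}$. Hence every component of $\beta s_k+\gamma\bar s_k$ equals $4^k(g_0+g_1+g_2)^{(2k)}$, and Lemma \ref{lem:cable} applies to each $T_{ij}$.
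\end{proof}

The relation has a simple description in terms of commutative polynomials.

\begin{defn}
Let $v=(v_0,\ldots,v_d)\in\{0,1,2\}^{d+1}$. Place sites $0,\ldots,d$ in a row, and give each site $j\geq1$ the linear form $U_j=u_j$. A \emph{move} chooses a remaining site $j\neq0$ and a neighbour $i$ of $j$ among the remaining sites, with $v_i\neq v_j$. It removes $j$ and, if $i\neq0$, adds $U_j$ to $U_i$. To the move we attach
\begin{itemize}
\item the linear form $t=(v_i-v_j)U_j$;
\item the sign $+1$ if $i<j$, and $-1$ if $i>j$;
\item the set $S=\{-1\}$ if $|v_i-v_j|=1$, and $S=\{\pm1\}$ if $|v_i-v_j|=2$.
\end{itemize}
A \emph{contraction} $c$ of $v$ is a sequence of $d$ moves. We write $t_1^c,\ldots,t_d^c$ for its linear forms in order, $\sgn(c)$ for the product of its signs, and $S(c)\subset\{\pm1\}^d$ for the product of its sets.
\end{defn}

\begin{prop}\label{prop:poly}
A family $f$ satisfying \eqref{eq:sh} satisfies the doubling relation if and only if, for every non-constant $v\in\{0,1,2\}^{d+1}$,
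\begin{equation}\label{eq:dbl}
f_{\eps(v)}(u_1,\ldots,u_d)=\sum_c\sgn(c)\sum_{\eps\in S(c)}f_\eps(t_1^c,\ldots,t_d^c).
\end{equation}
Here $\eps(v)_i=(-1)^{v_i-v_0}$, and $c$ runs over the contractions of $v$. For each $c$, the forms $t_1^c,\ldots,t_d^c$ are linearly independent.
\end{prop}

The proof is a direct translation, which we postpone to Section \ref{sec:derive}.

\begin{example}
The sequence $v=(0,2,\ldots,2)$ has a single contraction, and gives the distribution relation
\begin{equation}\label{eq:dist}
f_{+\cdots+}(u)=\sum_{\eps\in\{\pm1\}^d}f_\eps(-2u).
\end{equation}
The sequence $v=(1,0,2)$ has three, and gives
$$f_{--}(u_1,u_2)=f_{--}(u_1,-u_2)+\sum_\pm\big(f_{\pm-}(-2u_2,u_1+u_2)-f_{\pm-}(2u_1,-u_1-u_2)\big).$$
\end{example}

\section{Completeness}

\begin{thm}\label{thm:complete}
The families of bidegree $(d,N)$ satisfying \eqref{eq:sh} and \eqref{eq:dbl} are exactly the elements of $\fs_{d,N}$.
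\end{thm}
\begin{proof}
Let $\mathcal S$ be the space of solutions. It contains $\fs_{d,N}$ by Theorem \ref{thm:doubling}. Let $\Lambda$ be the part of bidegree $(d,N)$ of the free Lie algebra on the $y_k=h_-^{(2k)}$, $k\geq0$, under the ordinary bracket. We show that $\dim\mathcal S\leq\dim\Lambda\leq\dim\fs_{d,N}$.

For the second inequality we follow Deligne's argument \cite{Del}. Let $\psi$ be an iterated $\{\,,\}$-bracket of the $s_k$, and let $\psi'$ be the corresponding ordinary bracket of the $y_k$. We claim that
$$\psi(X,h_+,0)\equiv0,\qquad\psi(X,0,h_-)\equiv\psi'\pmod2.$$
This is true for the generators. The first congruence passes to brackets, as setting $h_-=0$ is a homomorphism to $(\Q\langle X,h\rangle,\{\,,\})$. It implies that $D_\psi$ induces the zero derivation modulo the ideal $(2,h_+)$, and so the second congruence passes to brackets as well. The Lyndon basis of $\Lambda$ remains linearly independent modulo $2$. The corresponding elements of $\fs_{d,N}$ are therefore linearly independent.

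For the first inequality, write $f_-=f_{-\cdots-}$. Let $f_-^{\ev}$ be the sum of its terms that are even in every $u_i$. It is obtained from $f$ by setting all generators $h_\pm^{(n)}$ other than the $y_k$ equal to zero, so it lies in $\Lambda$. We must show that $f\mapsto f_-^{\ev}$ is injective on $\mathcal S$. It is enough to prove that if $f\in\mathcal S$ has integer coefficients and $f_-^{\ev}=0$, then all coefficients of $f$ are even. Let $\psi\in\fl$ be the element represented by such an $f$.

\emph{Step 1: the doubling relation modulo $4$.} The ideal generated by $g_1$ is stable under $\rho_1(\ft_J)$. We pass to the quotient, and put $g=g_0+g_2$ and $\mathcal M=\Z\langle X,g,g_2\rangle$. Write $\lambda_w$ for left multiplication by $w$. On $\mathcal M$ we have
$$\rho_1(\sX)=\lambda_X+2\delta,\qquad\rho_1(T_{02})=\tau,\qquad\rho_1(T)=\lambda_g+\tau,$$
where $\delta$ and $\tau$ are the derivations given by
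$$\delta X=0,\quad\delta g=\delta g_2=[g_2,X],\qquad\tau X=\tau g=0,\quad\tau g_2=[g_2,g].$$
Component $1$ of \eqref{eq:doubling} becomes
\begin{equation}\label{eq:comp1}
\psi(\lambda_X+2\delta,\ \tau,\ \lambda_g+\tau)1=\psi(X,0,g).
\end{equation}
Let $I\subset\mathcal M$ be the two-sided ideal generated by $[g_2,g]$. It contains the image of $\tau$.

Expand the left side of \eqref{eq:comp1} into products of $\lambda_X$, $\lambda_g$, $2\delta$ and $\tau$, applied to $1$. Consider a product which contains $\tau$. If some $\tau$ acts before any $2\delta$ has acted, the result is zero, because $\tau$ kills $\Z\langle X,g\rangle$. Otherwise, the result lies in $2I$ if $2\delta$ occurs once, and in $4\mathcal M$ if it occurs more than once. Hence
\begin{equation}\label{eq:mod4}
\psi(\lambda_X+2\delta,\ 0,\ \lambda_g)1-\psi(X,0,g)\in2I+4\mathcal M.
\end{equation}

\emph{Step 2: $f_-$ vanishes modulo $2$.} The operator $\ad(\lambda_X+2\delta)^n\lambda_g$ is left multiplication by
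$$g_0^{(n)}+(-1)^ng_2^{(n)}=g^{(n)}+((-1)^n-1)g_2^{(n)}.$$
Take the part of \eqref{eq:mod4} of degree one in $g_2$, with respect to the generators $X,g,g_2$. An element of this degree, and of degree $d-1$ in $g$, is a $d$-tuple of polynomials in $x_0,\ldots,x_d$. The $m$th polynomial records the words in which $g_2$ is the $m$th letter other than $X$. For the left side of \eqref{eq:mod4}, this polynomial is $-2P_m$, where $P_m$ is the part of $f_-$ that is odd in $u_m$, and $u_i=x_{i-1}-x_i$.

In this degree, $I$ is spanned by the elements $w(g_2g-gg_2)w'$, with $w,w'$ words in $X,g$. So \eqref{eq:mod4} gives
$$P_m\equiv Q_m-Q_{m-1}\pmod2\qquad(1\leq m\leq d),$$
where $Q_0=Q_d=0$ and $Q_m$ does not involve $x_m$. Suppose that $Q_{m-1}\equiv0$. As $P_m$ vanishes on $x_m=x_{m-1}$, and this substitution does not change $Q_m$, we get $Q_m\equiv0$ and then $P_m\equiv0$. By induction, every $P_m$ vanishes modulo $2$. Thus $f_-\equiv f_-^{\ev}=0$.

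\emph{Step 3: the other components.} Equation \eqref{eq:dist} gives $f_{+\cdots+}\equiv0\pmod2$, since $N>0$. Every other $\eps$ equals $\eps(v)$ for a non-constant $v\in\{0,1\}^{d+1}$. For such $v$, the right side of \eqref{eq:dbl} involves only $f_-$, evaluated at linear forms with integer coefficients. Hence $f_\eps\equiv0\pmod2$.
\end{proof}

Theorem \ref{thm:main}(a) follows from Theorem \ref{thm:complete}, Proposition \ref{prop:Pi} and \eqref{eq:Pi}.

We can restate it in terms of MZVs. For $n_0+\cdots+n_d=N$, let $Z(n_0,\ldots,n_d)$ be the linear form on families which takes the coefficient of $x_0^{n_0}\cdots x_d^{n_d}$ in $F_\eps$, with $\eps$ given by \eqref{eq:match}. It is zero if some $n_i$ is negative.

\begin{cor}
A linear combination $\sum_lc_l\,\ibl(l_0,\ldots,l_d)$ of weight $N+d$ vanishes if and only if
$$\sum_lc_l\big(Z(l_0-2,l_1-1,\ldots,l_d-1)-Z(l_0-1,\ldots,l_{d-1}-1,l_d-2)\big)$$
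is a linear combination of the forms obtained by comparing coefficients in \eqref{eq:sh} and \eqref{eq:dbl}.
\end{cor}
\begin{proof}
By Theorems \ref{thm:K} and \ref{thm:main}(a), the combination vanishes exactly when the displayed form vanishes on all solutions of these equations.
\end{proof}

\section{Differential relations}
We now eliminate the auxiliary family. For $\eta\in\{\pm1\}^{d+1}$ with $\eta_0=1$, put $L_\eta=\sum_i\eta_i\,\partial/\partial x_i$ and $\eta x=(\eta_0x_0,\ldots,\eta_dx_d)$. Then $\D=\prod_\eta L_\eta$. Let $\D'$ be the same product with the factor $\eta=(1,\ldots,1)$ omitted. On polynomials in the differences $u_i=x_{i-1}-x_i$, it acts as the non-zero operator
$$\Delta=\prod_{\eta\neq(1,\ldots,1)}\ \sum_{i=1}^d(\eta_{i-1}-\eta_i)\frac{\partial}{\partial u_i}.$$
To any polynomial $r$ we attach the polynomials
$$q_\eps(u_1,\ldots,u_d)=(\D'r_\eps)(u_1+\cdots+u_d,\ u_2+\cdots+u_d,\ \ldots,\ u_d,\ 0).$$

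\begin{lem}\label{lem:waves}
A homogeneous polynomial $r$ of degree $N$ satisfies $\D r=0$ if and only if $r=\Pi f$ for some family $f$. In that case, $\D'r_\eps=2^{-d}\D'F_\eps$ and $q_\eps=2^{-d}\Delta f_\eps$.
\end{lem}
\begin{proof}
As $N$ is even, \eqref{eq:match} is a bijection between the $\eps$ and the parity classes of $(n_1,\ldots,n_d)$. Put $\chi_\eps(\eta)=\prod_i\eta_i^{n_i}$. Then \eqref{eq:Pi} reads
$$(\Pi f)_\eps=2^{-d}\sum_\eta\chi_\eps(\eta)F_\eps(\eta x).$$
Since $F_\eps$ is translation invariant, $L_\eta$ kills $F_\eps(\eta x)$. This gives $\D\Pi f=0$ and both formulas.

For the converse, pair polynomials of degree $N$ with homogeneous constant-coefficient operators of order $N$. For any homogeneous operator $L$, the annihilator of $\ker L$ consists of the multiples of $L$. The $L_\eta$ are pairwise coprime, so $\ker\D=\sum_\eta\ker L_\eta$; compare \cite[Remark 9.3]{K}. Thus $\D r=0$ implies $r=\sum_\eta G_\eta(\eta x)$, with each $G_\eta$ translation invariant. We may then take $F_\eps=\sum_\eta\chi_\eps(\eta)G_\eta$.
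\end{proof}

By Proposition \ref{prop:poly}, each of the finitely many equations \eqref{eq:sh} and \eqref{eq:dbl} has the form
$$\mathcal E(f):=\sum_jc_j\,f_{\eps^j}\circ M_j=0,\qquad c_j=\pm1,\quad M_j\in\mathrm{GL}_d(\Q),$$
and its terms do not depend on $N$.

\begin{defn}
For $M\in\mathrm{GL}_d(\Q)$, let $\Delta_M$ be obtained from $\Delta$ by replacing each directional derivative $\partial_w$ by $\partial_{M^{-1}w}$, so that $\Delta_M(p\circ M)=(\Delta p)\circ M$. Let $\Omega_{\mathcal E}$ be a least common multiple of the $\Delta_{M_j}$. The \emph{derived equation} of $\mathcal E$ is the following equation in $r$:
\begin{equation}\label{eq:derived}
\sum_jc_j\,\frac{\Omega_{\mathcal E}}{\Delta_{M_j}}\,(q_{\eps^j}\circ M_j)=0.
\end{equation}
Let $V_{d,N}$ be the space of homogeneous $r$ of degree $N$ satisfying $\D r=0$ and all the derived equations. Let $C_d$ be the sum of the orders of the operators $\Omega_{\mathcal E}$.
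\end{defn}

\begin{thm}\label{thm:asymptotic}
For $d\geq2$, we have $\rbg_{d,N}\subset V_{d,N}$ and
$$\dim V_{d,N}-\dim\rbg_{d,N}\leq C_d\binom{N+d-2}{d-2}.$$
\end{thm}
\begin{proof}
If $r=\Pi f$, then by Lemma \ref{lem:waves} the left side of \eqref{eq:derived} equals $2^{-d}\Omega_{\mathcal E}\mathcal E(f)$. Let $\mathcal U$ be the space of families with $\Omega_{\mathcal E}\mathcal E(f)=0$ for every $\mathcal E$. The same lemma then gives $V_{d,N}=\Pi(\mathcal U)$. By Theorem \ref{thm:complete}, the map
$$\mathcal U\to\bigoplus_{\mathcal E}\ker\Omega_{\mathcal E},\qquad f\mapsto(\mathcal E(f))_{\mathcal E},$$
has kernel $\fs_{d,N}$, where the kernels on the right are taken in degree $N$. As $\Pi(\fs_{d,N})=\rbg_{d,N}$, we obtain the inclusion, together with
$$\dim(V_{d,N}/\rbg_{d,N})\leq\dim(\mathcal U/\fs_{d,N})\leq\sum_{\mathcal E}\dim\ker\Omega_{\mathcal E}.$$
Each $\Omega_{\mathcal E}$ is a product of non-zero directional derivatives. On homogeneous polynomials of any given degree at most $N$, each factor has a kernel of dimension at most $\binom{N+d-2}{d-2}$. The bound follows.
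\end{proof}

Together with \eqref{eq:dim}, this proves Theorem \ref{thm:main}(b). The simplest derived equation already sharpens \eqref{eq:D}. Write $r^{\ev}=r_{+\cdots+}$ for the part of $r$ that is even in every variable.

\begin{cor}\label{cor:low}
Every $r\in\rbg_{d,N}$ satisfies the equation
\begin{equation}\label{eq:newD}
\D'\big(r(2x)-r^{\ev}(x)\big)=0,
\end{equation}
of order $2^d-1$. This equation implies $\D r=0$. For $d=1$, it cuts out $\rbg_{1,N}$ by itself. For $d=2$, it cuts out $\rbg_{2,N}$ together with Keilthy's relations.
\end{cor}
\begin{proof}
Applying $\D'$ to \eqref{eq:dist} and using Lemma \ref{lem:waves} gives \eqref{eq:newD}. The operator $p\mapsto2^Np-p^{\ev}$ is invertible and commutes with $\D$, so \eqref{eq:newD} implies $\D r=0$. For $d=1$, the kernel of $\D'$ in degree $N$ has dimension one, and hence so does the solution space.

For $d=2$, we use the following result from \cite[\S3]{CK}, which is attributed there to \cite{Kthesis}. The solutions of Keilthy's relations are antisymmetric, they are stable under $r\mapsto r^{\ev}$, and those with $r^{\ev}=0$ form a space of dimension $\dim\rbg_{2,N}$. It therefore suffices to show that $r\mapsto r-r^{\ev}$ is injective on those solutions which also satisfy \eqref{eq:newD}.

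Suppose that $r=r^{\ev}$, so that $\D'r=0$. By Lemma \ref{lem:waves}, $r=F^{\ev}$ with $F$ translation invariant and $\D'F=0$. On such $F$, the operator $\D'$ is a non-zero multiple of $\partial^3/\partial x_0\partial x_1\partial x_2$. As in the proof of that lemma, its kernel is the sum of the kernels of its factors, so $F$ is a linear combination of the $(x_i-x_j)^N$. Thus $r$ is a sum of polynomials, each fixed by a transposition. Being antisymmetric, it is zero.
\end{proof}

For comparison, let $K_{d,N}$ be the space of $r$ of degree $N$ satisfying the relations of \cite[Theorem 6.3, Corollary 7.2, Lemma 8.1, Corollary 8.4, Theorem 9.2]{K}. Identify $x_0^{n_0}\cdots x_d^{n_d}$ with the word $z_{n_0}\cdots z_{n_d}$. The block shuffle relation says that $x_0\cdots x_d(x_0-x_d)r$ is a Lie polynomial in the $z_n$. The dihedral symmetry says that $r$ is invariant under rotation, and is multiplied by $(-1)^{d+1}$ under reversal. Shuffle regularisation imposes two linear conditions for each word in $\{0,1\}$ of weight $N+d-1$ and block degree $d-1$, so at most $2\binom{N+d}{d-1}$ in all.

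\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $\mathcal C_N$ be the space of rotation-invariant elements $r=\sum_nz_n\ell_n$ of degree $N$, where each $\ell_n$ is a Lie polynomial of length $d$. Rotation invariance means $r=\sum_n\ell_nz_n$. Hence reversal multiplies $r$ by $(-1)^{d-1}$, and $(x_0-x_d)r=\sum_n[z_{n+1},\ell_n]$ is a Lie polynomial. Multiplication by $x_0\cdots x_d$ only shifts the indices. So $\mathcal C_N$ satisfies the dihedral symmetry and the block shuffle relation.

Now $\mathcal C_N$ is the kernel of the map $\sum z_n\ell_n\mapsto\sum[z_n,\ell_n]$, which is onto the Lie polynomials of length $d+1$ and degree $N$. Witt's formula gives
$$\dim\mathcal C_N=\left(\frac1d-\frac1{d+1}\right)\binom{N+d}{d}+O(N^{d/2}).$$
The spaces $\mathcal C_N$ are defined by linear relations among permutations of the variables, and $\D$ is symmetric for $d\geq2$. So $\D$ maps $\mathcal C_N$ to $\mathcal C_{N-2^d}$. For $d\geq3$, we conclude that
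$$\dim K_{d,N}\geq\dim\mathcal C_N-\dim\mathcal C_{N-2^d}-2\binom{N+d}{d-1}=\left(\frac{2^d}{d(d+1)}-2+o(1)\right)\frac{N^{d-1}}{(d-1)!}.$$
Dividing by \eqref{eq:dim} gives the result.
\end{proof}

\section{Deriving the polynomial formula}\label{sec:derive}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Encode an element $w$ of the algebra generated by the $g_j^{(n)}$ by polynomials $w_{v_1,\ldots,v_m}(u_1,\ldots,u_m)$, in which the monomial $u_1^{n_1}\cdots u_m^{n_m}$ stands for $g_{v_1}^{(n_1)}\cdots g_{v_m}^{(n_m)}$. Fix $v_0$. We compare the polynomials indexed by $(v_1,\ldots,v_d)$ in component $v_0$ of $\alpha\psi-\beta\psi$ and of $\gamma\psi$.

For $\alpha\psi-\beta\psi$, the definitions give $f_{\eps(v)}$ if $v$ is non-constant, and $0$ if $v$ is constant.

For $\gamma\psi$, put $R_\pm^n=\rho_{v_0}(\gamma h_\pm^{(n)})$. Then $(\gamma\psi)_{v_0}$ is obtained by replacing each monomial $u_1^{n_1}\cdots u_d^{n_d}$ of $f_\eps$ by $R_{\eps_1}^{n_1}\cdots R_{\eps_d}^{n_d}1$. By \eqref{eq:adX}, $R_\pm^n$ is a sum over ordered pairs $(a,b)$ of distinct labels. All pairs occur for the sign $-$, and only those with $|a-b|=2$ occur for the sign $+$. The pair $(a,b)$ contributes the derivation
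$$g_a^{(m)}\mapsto(a-b)^n\big(g_ag_b^{(n)}-g_b^{(n)}g_a\big)^{(m)},$$
which is zero on the generators with other labels. If $a=v_0$, it also contributes left multiplication by $(a-b)^ng_b^{(n)}$.

If $u$ and $u'$ are the variables of the letters $g_a$ and $g_b$, the two displayed terms are encoded by $\pm((a-b)u')^n(u+u')^m$. The sign is $+$ when $g_a$ is on the left. These terms correspond to the moves which merge a site labelled $b$ into a neighbouring site $i\neq0$ labelled $a$. Left multiplication corresponds to the move into site $0$.

So a polynomial of $R_\pm^nw$ is a sum over the moves whose set $S$ contains $\pm1$. Each move contributes its sign, times $t^n$, times the polynomial of $w$ at the labels and linear forms of the remaining sites. Applying this $d$ times, beginning with $R_{\eps_1}^{n_1}$, gives the right side of \eqref{eq:dbl}. A constant $v$ has no contractions, and imposes no condition.

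Finally, if the $k$th move removes site $j$, then $t_k^c$ is a non-zero multiple of the sum of $u_j$ and some variables of sites removed earlier. The forms are therefore triangular, and so independent.
\end{proof}

\section{Further remarks}
The family in Theorem \ref{thm:main}(a) is not unique, but the ambiguity is known. The proof of Theorem \ref{thm:complete} recovers Deligne's result that $\fs$ is free on the $s_k$. By Theorem \ref{thm:K}, the kernel of $\Pi:\fs\to\rbg$ is then the ideal generated by $s_0$, the generator corresponding to $\log2$. In bidegree $(d,N)$, with $d\geq2$, this ideal has dimension $O(N^{d-2})$.

Two questions remain open. The first is to remove the error term in Theorem \ref{thm:asymptotic} for $d\geq3$, by adding explicit equations in $r$ alone. Our derived equations see $r$ only through the $\D'r_\eps$, so they say nothing when $N<2^d-1$, whereas Theorem \ref{thm:main}(a) holds in every weight. The second is to lift the derived equations to exact identities among MZVs, as was done for the block shuffle relation in \cite{HSblock}. The identities of \cite{HS2} and \cite{HSbeta} seem to be the natural starting point, and \eqref{eq:newD} the first case to consider.

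\begin{thebibliography}{99}
\bibitem{AT} A. Alekseev and C. Torossian, \emph{The Kashiwara--Vergne conjecture and Drinfeld's associators}, Ann. of Math. 175 (2012), 415--463.
\bibitem{Brown} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976.
\bibitem{Charlton} S. Charlton, \emph{The alternating block decomposition of iterated integrals, and cyclic insertion on multiple zeta values}, arXiv:1703.03784.
\bibitem{CK} S. Charlton and A. Keilthy, \emph{Evaluation of $\zeta(2,\ldots,2,4,2,\ldots,2)$ and period polynomial relations}, Forum Math. Sigma 12 (2024), e46.
\bibitem{Del} P. Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010), 101--141.
\bibitem{DG} P. Deligne and A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 1--56.
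\bibitem{Hirose} M. Hirose, \emph{Confluence relations, Hoffman basis over $\Z_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.
\bibitem{HS2} M. Hirose and N. Sato, \emph{The motivic Galois group of mixed Tate motives over $\Z[1/2]$ and its action on the fundamental group of $\mathbb P^1\setminus\{0,\pm1,\infty\}$}, arXiv:2007.04288.
\bibitem{HSblock} M. Hirose and N. Sato, \emph{Block shuffle identities for multiple zeta values}, arXiv:2206.03458.
\bibitem{HSbeta} M. Hirose and N. Sato, \emph{Iterated beta integrals}, arXiv:2603.25717.
\bibitem{K} A. Keilthy, \emph{Motivic multiple zeta values and the block filtration}, arXiv:2006.03003.
\bibitem{Kthesis} A. Keilthy, \emph{Rational structures on multiple zeta values}, DPhil thesis, University of Oxford, 2020.
\bibitem{Kdepth} A. Keilthy, \emph{Relating depth graded and block graded motivic Lie algebras}, arXiv:2307.08089.
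\bibitem{OAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint, 2026, \url{github.com/openai/math}.
\bibitem{Reu} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.
\bibitem{Will} T. Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.
\bibitem{Zhao} J. Zhao, \emph{Identity families of multiple harmonic sums and multiple zeta star values}, J. Math. Soc. Japan 68 (2016), 1669--1694.
\end{thebibliography}

\end{document}
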